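\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\dBr}{\mathrm{dBr}}
\newcommand{\et}{\mathrm{et}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sHom}{\underline{\mathrm{Hom}}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title{Secondary $K$-theory and the rank of the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

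\begin{abstract}
We give a simpler proof of Tabuada's theorem that the derived Brauer group of a regular integral quasi-compact quasi-separated scheme embeds into its secondary Grothendieck ring. Brauer classes are detected by one additive invariant, the rank of the Euler form modulo a prime. We prove that this rank is finite, in every characteristic, by a calculation in the ordinary Hochschild complex. The argument uses no noncommutative motives, and it applies unchanged when ``regular'' is weakened to ``normal''.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

A dg category over a commutative ring is {\em proper} when its complexes of morphisms are perfect, and {\em smooth} when its diagonal bimodule is compact; see \cite{Keller}. Fix a quasi-compact quasi-separated (=qcqs) scheme $X$. To\"en's {\em secondary Grothendieck ring} $K_0^{(2)}(X)$ has a generator $[\cA]$ for each Morita class of sheaves of smooth proper dg categories on $X$, and a relation $[\cB]=[\cA]+[\cC]$ for each short exact sequence $0\to\cA\to\cB\to\cC\to0$. The Morita classes of sheaves of dg Azumaya algebras form the {\em derived Brauer group} $\dBr(X)$. Both multiplications come from the derived tensor product, so the canonical map
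\begin{equation}\label{eq:can}
\dBr(X)\too K_0^{(2)}(X)
\end{equation}
is a homomorphism into the group of units. By \cite[Cor.~3.8]{Toen}, there is an exact sequence
\begin{equation}\label{eq:Toen}
0\too H^2_\et(X,\bbG_m)\too \dBr(X)\too H^1_\et(X,\bbZ)\too 0\,,
\end{equation}
whose first map sends $\alpha$ to the Morita class of the sheaf $\cA_\alpha$ of perfect $\alpha$-twisted complexes.

The first part below concerns the injectivity of \eqref{eq:can}. The second part concerns the finiteness property on which it rests.

\subsection*{First part}

\begin{theorem}\label{thm:main}
For every connected qcqs scheme $X$, the map \eqref{eq:can} is injective on the subgroup $H^2_\et(X,\bbG_m)$.
\end{theorem}

\begin{corollary}\label{cor:main}
The map \eqref{eq:can} is injective for every normal integral qcqs scheme $X$, and in particular for every regular integral one.
\end{corollary}

\begin{proof}
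Let $j\colon\eta\to X$ be the generic point. Normality gives $j_\ast\bbZ=\bbZ$, so $H^1_\et(X,\bbZ)$ embeds into $H^1_\et(\eta,\bbZ)=0$. Now use \eqref{eq:Toen}.
\end{proof}

The regular case is Tabuada's main theorem \cite[Thm.~1.3]{II}. The corollary also contains his second theorem \cite[Thm.~1.12]{II}, which separates classes with non-torsion difference on a normal integral Noetherian scheme having an ample line bundle and a single isolated singularity.

The invariant we use is the rank $\rho_\ell$ of the Euler form $\chi$ modulo a prime $\ell$. The case of a field shows how it works.

\begin{example}[Division algebras]
Let $A$ be a central division algebra over a field $k$. Its Grothendieck group is generated by the free module $A$, and $\chi(A,A)=\dim_kA$. If $A\neq k$, choose a prime $\ell$ dividing $\dim_kA$. Then $\rho_\ell(A)=0$, whereas $\rho_\ell(k)=1$.
\end{example}

\subsection*{Second part}
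In order to define $\rho_\ell$ on a Grothendieck group, we must know that it is finite. For objects $E,F$ of a proper dg category $\cA$ over a field, put $\chi(E,F):=\sum_n(-1)^n\dim H_n\cA(E,F)$.

\begin{theorem}\label{thm:finite}
For every smooth proper dg category $\cA$ over a field $k$, there is an integer $c$ such that all the integer matrices $(\chi(E_i,F_j))_{i,j}$, with $E_i,F_j\in\cA$, have rank at most $c$.
\end{theorem}

This statement is known; see \cite[Thm.~1.2]{TVdB} in characteristic zero and \cite[Thm.~6.1]{Positive} in characteristic $p$. The latter proof relies on topological periodic cyclic homology and on the K\"unneth theorem of Blumberg and Mandell \cite{BM,AMN}. We use none of these results. The proof in \S\ref{sec:finite} is direct and algebraic.

\begin{remark}[Previous results on injectivity]
Fields of characteristic zero, and $p$-primary classes over fields of characteristic $p$, were treated in \cite{I}. The proof in \cite{II} restricts to the generic point or to the singular point, passes to noncommutative Chow motives and then to numerical motives, splits off the summands coming from Azumaya algebras, and cancels them. The idea of working modulo a prime dividing the index is taken from these two papers. Indeed, over a field, $\rho_\ell(\cA)$ counts the copies of the unit in the numerical motive of $\cA$ with $\bbF_\ell$-coefficients. Here the single formula \eqref{eq:add} replaces the motivic argument, and no injectivity theorem for restriction maps is needed.

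The argument of \cite{II} also requires a finiteness statement, namely Lemma~3.10 of the arXiv version (we have not consulted the journal version). Its proof passes from an unbounded number of direct summands to an infinite direct sum, which the category of numerical motives does not provide. We do not see how to justify that step as written. Theorem~\ref{thm:finite} takes its place.

Ramzi \cite{Ramzi} uses twisted determinants to study the map from $\dBr(X)$ to the Picard group of localizing motives, and asks how often \eqref{eq:can} is injective. The determinant argument which ends \S\ref{sec:main} is classical; compare also \cite[Appendix~B]{TVdB}. We claim nothing about classes with nonzero image in $H^1_\et(X,\bbZ)$.
\end{remark}

\begin{remark}[Sources of the finiteness argument]
We regard a dg category in characteristic $p$ as linear over the Witt vectors. This device, the dg algebra $\Lambda$ of \S\ref{sec:finite}, and a version of the ring $R$ used there, appear in the work of Petrov and Vologodsky \cite{PV}. They construct a crystalline theory for $p>2$. We need only the inclusion $\bbZ\subset R$, which holds also for $p=2$. The operators \eqref{eq:shuffle} are shuffle products \cite[\S4.2]{Loday}, and \eqref{eq:perturb} is a form of the homological perturbation lemma \cite{Gugenheim}.
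\end{remark}

\section{Background on dg categories and Hochschild complexes}\label{sec:back}

Complexes are graded homologically. A dg module is {\em semi-free} if it has an exhaustive filtration $0=M_0\subset M_1\subset\cdots$ whose quotients are sums of shifted free modules. Every dg module has a semi-free resolution, and maps in the derived category out of a semi-free module are homotopy classes of chain maps. The {\em compact} modules form the thick subcategory generated by the free (=representable) ones. They are the retracts of the finitely generated semi-free modules. See \cite{Drinfeld,Keller}.

Let $W$ be a discrete valuation ring and $\cB$ a $W$-linear dg category with torsion-free complexes of morphisms. We write $(C(\cB,M),b)$ for the normalized Hochschild complex over $W$ with coefficients in a bimodule $M$. It is spanned by the cyclically composable chains $a_0[a_1|\cdots|a_r]$, where $a_0$ lies in $M$ and $a_1,\dots,a_r$ are morphisms of $\cB$. A chain vanishes when an entry between the brackets is an identity. The differential $b$ is the signed sum of all ways of differentiating one entry or multiplying two cyclically adjacent entries. The complex $C(\cB):=C(\cB,\cB)$ also carries Connes' operator
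$$B(a_0[a_1|\cdots|a_r])=\sum_{i=0}^r\pm\,\id[a_i|\cdots|a_r|a_0|\cdots|a_{i-1}]\,,$$
with the Koszul sign for which $a_j$ has degree $|a_j|+1$. The relations $b^2=B^2=bB+Bb=0$ make it a {\em mixed complex}.

For a mixed complex $C$, we equip the module of formal power series $C[[u]]$ with the differential $D:=b+uB$. A map of mixed complexes which is a quasi-isomorphism for $b$ is also one for $D$: in its cone, a primitive of a $D$-cycle is found one power of $u$ at a time.

We use three standard facts.
\begin{itemize}
\item[(a)] Over any commutative ring, a module over a smooth proper dg category is compact if and only if its values are perfect complexes \cite[Lem.~2.8]{TV}.
\item[(b)] A Morita equivalence induces a quasi-isomorphism of Hochschild complexes \cite[\S5.3]{Keller}.
\item[(c)] There is a homomorphism $K_0(\cB)\to H(C(\cB)[[u]],D)$ sending the class of each object $E$ to the class of $\id_E$. This is the Chern character \cite{Chern}; its value on $E$ follows from naturality along the dg functor $W\to\cB$ which selects $E$.
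\end{itemize}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $\cA$ be a sheaf of smooth proper dg categories on $X$. Up to Morita equivalence, we may assume that over each affine open every compact module is representable. Two global objects $E,F\in\cA(X)$ have a perfect complex of morphisms $\sHom(E,F)$ on $X$. As $X$ is connected, its rank is an integer. We obtain the Euler form
$$\chi_\cA\colon K_0(\cA(X))\times K_0(\cA(X))\too\bbZ\qquad\quad (E,F)\mapsto\rk\sHom(E,F)\,.$$
For a prime $\ell$, let $\rho_\ell(\cA)$ be the rank of $\chi_\cA\otimes\bbF_\ell$. This is the supremum of the sizes of the square matrices $(\chi_\cA(E_i,F_j))$ whose determinant is prime to $\ell$. These matrices can be computed in the fibre of $\cA$ at any one point of $X$, so $\rho_\ell(\cA)$ is finite by Theorem~\ref{thm:finite}. By Lemma~\ref{lem:add} below, we get an additive map
$$\rho_\ell\colon K_0^{(2)}(X)\too\bbZ\,.$$

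Let $\alpha\in H^2_\et(X,\bbG_m)$. The ranks of the perfect $\alpha$-twisted complexes form a subgroup $d\bbZ\subset\bbZ$, with $d\geq0$. The determinant \cite{KM} of such a complex of rank $d$ is a $d\alpha$-twisted line bundle, and therefore $d\alpha=0$. Moreover, $\sHom(E,F)\simeq E^\vee\otimes^{\bf L}F$, so that $\chi_{\cA_\alpha}(E,F)=\rk(E)\rk(F)$. It follows that
$$\rho_\ell(\cA_\alpha)=\begin{cases}0&\text{if }\ell\mid d\\ 1&\text{otherwise.}\end{cases}$$
If $\alpha=0$, then $d=1$. If $\alpha\neq0$, then $d\neq1$, and any prime $\ell$ dividing $d$ gives $\rho_\ell(\cA_\alpha)=0\neq1=\rho_\ell(\cA_0)$. Thus no nonzero $\alpha$ lies in the kernel of \eqref{eq:can}, which proves Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:add}
If $0\to\cA\stackrel{i}{\to}\cB\stackrel{q}{\to}\cC\to0$ is a short exact sequence of sheaves of smooth proper dg categories, then $\rho_\ell(\cB)=\rho_\ell(\cA)+\rho_\ell(\cC)$.
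\end{lemma}

\begin{proof}
We first recall why the sequence splits; compare \cite[Thm.~4.4]{I}. Over an affine open, fact (a) shows that the modules $\cB(E,i(-))$ and $\cB(i(-),F)$ are representable. Their formation commutes with restriction to smaller affine opens. Hence $i$ has a left adjoint $i^\ast$ and a right adjoint $i^!$, defined on all of $X$. Every $F$ then fits into a triangle $ii^!F\to F\to F'$ with $F'$ in the right orthogonal $\cA^\perp$, and $q$ restricts to an equivalence of sheaves $\cA^\perp\simeq\cC$.

Apply $\sHom(E,-)$ to this triangle. Since $\sHom(E,ii^!F)\simeq\sHom(i^\ast E,i^!F)$ and $\sHom(E,F')\simeq\sHom(qE,qF)$, we find
\begin{equation}\label{eq:add}
\chi_\cB(E,F)=\chi_\cA(i^\ast E,i^!F)+\chi_\cC(qE,qF)\,.
\end{equation}
The two maps $(i^\ast,q)$ and $(i^!,q)$ from $K_0(\cB(X))$ to $K_0(\cA(X))\oplus K_0(\cC(X))$ are surjective, because both send $[iE]$ to $([E],0)$ and $q$ is surjective. So $\chi_\cB$ is the pull-back of $\chi_\cA\oplus\chi_\cC$ along a surjection in each variable, and the two forms have the same rank modulo $\ell$.
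\end{proof}

\section{Proof of Theorem \ref{thm:finite}}\label{sec:finite}

We will construct a commutative ring $R\supset\bbZ$, and $R$-valued functions $v_1,\dots,v_c$ and $w_1,\dots,w_c$ on the objects of $\cA$, such that
\begin{equation}\label{eq:goal}
\chi(E,F)=\sum_{s=1}^c v_s(E)\,w_s(F)\quad\text{in }R\,.
\end{equation}
This suffices: all minors of size $c+1$ then vanish in $R$, hence in $\bbZ$.

Extending scalars, we may assume that $k$ is algebraically closed. In characteristic $p$, let $W$ be the ring of Witt vectors of $k$ and $\pi:=p$. In characteristic zero, let $W:=k[[\pi]]$. In both cases $W/\pi=k$, and the fraction field $K$ of $W$ has characteristic zero. With $\sigma$ a variable of degree $2$ and $\gamma_n:=\sigma^n/n!$, put
$$\Gamma:=\bigoplus_{n\geq0}W\gamma_n\subset K[\sigma]\qquad\qquad R:=\Gamma[[u]]/(\pi+u\sigma)\,.$$

To see that $\bbZ\subset R$, let $m$ be an integer which vanishes in $R$. Then the series
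$$\frac{m}{\pi+u\sigma}=\sum_{n\geq0}(-1)^n\,\frac{m\cdot n!}{\pi^{n+1}}\,\gamma_nu^n\in K[\sigma][[u]]$$
lies in $\Gamma[[u]]$, so $\pi^{n+1}$ divides $m\cdot n!$ for all $n$. In characteristic zero, $n=0$ gives $m=0$. In characteristic $p$, take $n=p^j-1$. The $p$-adic valuation of $n!$ is $\frac{n}{p-1}-j\leq n-j$, so $p^{j+1}$ divides $m$ for all $j$, and again $m=0$.

\subsection*{Step I: the action of $\Gamma$}
Let $\Lambda:=W\oplus W\epsilon$ be the commutative dg algebra with $|\epsilon|=1$, $\epsilon^2=0$ and $d\epsilon=\pi$. The projection $\Lambda\to k$ is a quasi-isomorphism. For a $\Lambda$-linear dg category $\cB$ and a module $M$ over $\cB^\op\otimes_\Lambda\cB$, we still form $C(\cB,M)$ {\em over $W$}. Let $\gamma_n$ act on it by inserting $n$ copies of $\epsilon=\epsilon\cdot\id$ in all possible ways:
\begin{equation}\label{eq:shuffle}
\gamma_n\cdot a_0[a_1|\cdots|a_r]:=\sum_{n_0+\cdots+n_r=n}a_0[\epsilon^{(n_0)}|a_1|\epsilon^{(n_1)}|\cdots|a_r|\epsilon^{(n_r)}]\,.
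\end{equation}
Here $\epsilon^{(j)}$ stands for $j$ consecutive entries $\epsilon$. An entry $\epsilon$ has even shifted degree, so inserting it changes no Koszul sign. Counting insertions gives $\gamma_m\gamma_n=\binom{m+n}{n}\gamma_{m+n}$. Thus $\Gamma$ acts, naturally in $\cB$ and $M$.

The action commutes with $b$. Indeed, $b\gamma_n-\gamma_nb$ consists of the terms in which $b$ acts on an inserted $\epsilon$. Those containing $d\epsilon=\pi\cdot\id$ vanish by normalization, and those containing $\epsilon^2$ are zero. The remaining terms multiply $\epsilon$ into some $a_j$ from the left or from the right, and they cancel in pairs because $\epsilon$ is graded central. On $C(\cB)$ the action also commutes with $B$: both $B\gamma_n$ and $\gamma_nB$ are the sum over all ways of inserting $n$ copies of $\epsilon$ into the cyclic word $(a_0,\dots,a_r)$ and cutting the result open.

For $\cB=\Lambda$ we have $C(\Lambda,M)=M\otimes_W\Gamma$. In $C(\Lambda)[[u]]=\Gamma[[u]]\oplus\epsilon\,\Gamma[[u]]$, the differential is given by $D(1)=0$ and $D(\epsilon)=\pi+u\sigma$. Therefore the $\Gamma[[u]]$-linear map
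$$\theta\colon C(\Lambda)[[u]]\too R\qquad\quad g+\epsilon g'\mapsto g$$
satisfies $\theta D=0$ and $\theta(1)=1$.

\subsection*{Step II: compactness}
Regard $\cA$ as $\Lambda$-linear through $\Lambda\to k$. From now on, $\cB\to\cA$ is a semi-free resolution over $\Lambda$. It is built in the usual way: start with the objects of $\cA$ and the $\Lambda$-multiples of their identities, and repeatedly adjoin free morphisms to create the missing homology classes and kill the superfluous ones. Each $\cB(E,F)$ is a semi-free $\Lambda$-module, with a basis of words in the adjoined morphisms, and is quasi-isomorphic to $\cA(E,F)$. Choosing cycles which represent a $k$-basis of its homology shows that
\begin{equation}\label{eq:proper}
\cB(E,F)\text{ is homotopy equivalent to a finite sum of shifts of }\Lambda\,.
\end{equation}
The number of summands, counted with signs, is $\chi(E,F)$.

\begin{lemma}\label{lem:compact}
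The dg $\Gamma$-module $(C(\cB),b)$ is compact.
\end{lemma}

\begin{proof}
By semi-freeness, $\cB^\op\otimes_\Lambda\cB\to\cA^\op\otimes_k\cA$ is a quasi-equivalence. Since $\cA$ is smooth, the diagonal bimodule of $\cB$ is therefore compact over $\cB^\op\otimes_\Lambda\cB$. The functor $C(\cB,-)$ preserves quasi-isomorphisms, shifts and cones. So it is enough to prove that $C(\cB,M)$ is compact for a representable bimodule $M=\cB(E,-)\otimes_\Lambda\cB(-,F)$.

Let $Q$ be the normalized bar construction over $W$ of $(\cB(-,F),\cB,\cB(E,-))$, and let $Q'\subset Q$ be that of $(\cB(E,F),\Lambda,\Lambda\cdot\id_E)$. Both are resolutions of $\cB(E,F)$. Both are homotopically flat over $\Lambda\otimes_W\Lambda$, acting through the two outer factors, as one sees by filtering by length. Hence $Q'\subset Q$ remains a quasi-isomorphism after applying $\Lambda\otimes_{\Lambda\otimes_W\Lambda}-$. The resulting map is the $\Gamma$-linear map
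$$\cB(E,F)\otimes_W\Gamma=C(\Lambda,\cB(E,F))\too C(\cB,M)\,.$$
Its source is compact by \eqref{eq:proper}, because $\Lambda\otimes_W\Gamma$ is the cone of $\pi\colon\Gamma\to\Gamma$.
\end{proof}

A $\Gamma$-linear mixed complex is a dg module over $\Gamma[B]/(B^2)$. Choose a semi-free resolution $P\to C(\cB)$ over this algebra. Then $P$ is also semi-free over $\Gamma$. By Lemma~\ref{lem:compact}, its identity factors up to homotopy through a finitely generated semi-free $\Gamma$-module. In other words, there are $\Gamma$-linear maps $h\colon P\to P$ and $f_s\colon P\to\Gamma$, and elements $e_s\in P$, such that
\begin{equation}\label{eq:f}
f:=1-bh-hb=\sum_{s=1}^cf_s(-)\,e_s\,.
\end{equation}

\subsection*{Step III: the factorization}
Let $\cP$ be the full dg subcategory of dg $\Lambda$-modules whose objects are $\Lambda$ and the modules $\cB(E,F)$. Its complexes of morphisms are torsion-free over $W$. By \eqref{eq:proper}, the inclusion $\Lambda\to\cP$ is a Morita equivalence, and $[\cB(E,F)]=\chi(E,F)[\Lambda]$ in $K_0(\cP)$.

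Each object $E$ gives a $\Lambda$-linear dg functor $\cB(E,-)\colon\cB\to\cP$, and hence a map $P\to C(\cB)\to C(\cP)$ of dg $\Gamma[B]/(B^2)$-modules. By fact (b), it lifts up to homotopy to a map $\varphi_E\colon P\to C(\Lambda)$. For each object $F$, choose a $D$-cycle $z_F\in P[[u]]$ whose image in $C(\cB)[[u]]$ is homologous to $\id_F$. In the homology of $C(\cP)[[u]]$, the cycle $\varphi_E(z_F)$ has class $[\id_{\cB(E,F)}]$, which equals $\chi(E,F)[\id_\Lambda]$ by fact (c). So $\varphi_E(z_F)$ is homologous to $\chi(E,F)\cdot1$ in $C(\Lambda)[[u]]$. The $\Gamma[[u]]$-linear map $\lambda_E:=\theta\varphi_E\colon P[[u]]\to R$ and the element $z_F$ therefore satisfy
\begin{equation}\label{eq:pairing}
\lambda_ED=0\qquad\quad Dz_F=0\qquad\quad\lambda_E(z_F)=\chi(E,F)\,.
\end{equation}

The operators $S:=1+uhB$ and $T:=1+uBh$ on $P[[u]]$ are invertible, being congruent to $1$ modulo $u$. Since $B^2=0$, we have
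\begin{align*}
ST&=1+uhB+uBh\,,\\
SDh&=bh+uBh+uhBbh\,,\\
hDT&=hb+uhB+uhbBh\,.
\end{align*}
As $Bb+bB=0$, this gives $ST=f+SDh+hDT$, that is,
\begin{equation}\label{eq:perturb}
1=S^{-1}fT^{-1}+DhT^{-1}+S^{-1}hD\,.
\end{equation}
Evaluate \eqref{eq:perturb} on $z_F$ and apply $\lambda_E$. The last two terms vanish by \eqref{eq:pairing}, and \eqref{eq:f} leaves
$$\chi(E,F)=\sum_{s=1}^c\lambda_E(S^{-1}e_s)\cdot f_s(T^{-1}z_F)\quad\text{in }R\,.$$
This is \eqref{eq:goal}, and Theorem~\ref{thm:finite} is proved.

\end{document}
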